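\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\nip}[1]{\left\langle #1\right\rangle_{\mu}}
\DeclareMathOperator*{\E}{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Noise Correlation Bounds with a Single Low Degree Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_1,\dots,X_k$ be the rows of a random matrix with i.i.d.\ pairwise independent columns. Austrin and Mossel proved that $\E[f_1(X_1)\cdots f_k(X_k)]$ is small if $f_1$ has no large Fourier coefficient and all but two of the functions have low degree. We show that it is polynomially small in the largest Fourier coefficient of $f_1$ as soon as:
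\begin{itemize}
\item The function $f_1$ has low degree.
\item The functions $f_2,\dots,f_k$ are bounded in $L^p$ for some $p>(k-1)/2$.
\end{itemize}
The degrees of $f_2,\dots,f_k$ are unrestricted, the pairwise independent distribution is arbitrary, and the range of $p$ is optimal. For $k\le4$ we prove the Austrin--Mossel inequality itself with the degree of $f_1$ alone in the exponent, and we show that this fails for $k\ge5$. As an application we answer their question on functions with decaying Fourier tails in a strong form.

The proof combines a Cauchy--Schwarz scheme of Braverman and Minzer with estimates on Fourier growth and a commutator argument in products of free groups.
\end{abstract}

\section{Introduction}
\subsection{Products under Pairwise Independence}

Let $\mu$ be a pairwise independent distribution on a finite set $\Omega_1\times\dots\times\Omega_k$. Draw $n$ columns independently from $\mu$, and let $X_1,\dots,X_k$ be the rows of the resulting matrix. Both additive combinatorics and hardness of approximation call for conditions under which
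\begin{equation}\label{eq:goal}
\E\Big[\prod_{i=1}^k f_i(X_i)\Big]\approx0
\end{equation}
uniformly in $n$. A natural condition is that $f_1$ is \emph{uniform}, meaning that its largest Fourier coefficient $\|\hat f_1\|_\infty$ is small. For $k\ge4$ this is not enough, because of quadratic phases \cite{Gow}.

Austrin and Mossel (\cite{AM}, Theorem 3.2) proved that
\begin{equation}\label{eq:AM}
\Big|\E\Big[\prod_{i=1}^k f_i(X_i)\Big]\Big|\le C^D\,\|\hat f_1\|_\infty\prod_{i=2}^k\|f_i\|_2,
\end{equation}
where
\begin{itemize}
\item $\mu$ is any pairwise independent distribution and $C$ depends only on $\mu$.
\item $D$ is the sum of the $k-2$ smallest degrees among $f_1,\dots,f_k$.
\end{itemize}
They asked whether low degree can be weakened to exponential decay of the Fourier tails (\cite{AM}, Question 5.1). They also raised a stronger version of that question, with the error measured by $L^k$ norms.

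The degrees of $f_2,\dots,f_k$ are known to be irrelevant for two kinds of distributions. The first kind comes from linear forms. Here repeated use of the Cauchy--Schwarz inequality \cite{Gow} gives
\begin{equation}\label{eq:gowers}
\Big|\E\Big[\prod_{i=1}^k f_i(X_i)\Big]\Big|\le\|f_1\|_{U^{k-1}},
\end{equation}
provided that:
\begin{itemize}
\item The rows are the values of pairwise independent linear forms at a uniformly random point over a finite field.
\item The functions $f_2,\dots,f_k$ are bounded by $1$.
\end{itemize}
Hatami observed that \eqref{eq:AM} and \eqref{eq:gowers} together give \eqref{eq:goal} when $f_1$ is uniform and of low degree (\cite{AM}, Section 5.3).

For the second kind, the high degree parts of the functions contribute little. This holds for connected distributions by Mossel \cite{Mos10}, who later treated functions with small Fourier coefficients as well \cite{Mos20}. More generally, it holds for distributions with no Abelian embedding, by Bhangale, Khot, Liu and Minzer \cite{BKLM}.

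A general pairwise independent distribution is of neither kind. It has no linear structure, and yet functions of high degree may be perfectly correlated under it. Such functions are understood for $k=3$ \cite{BKLM}, while describing them for larger $k$ is posed as an open problem in the survey \cite{Min}.

\subsection{Our Results}

We remove the degree requirement from every function except $f_1$, for every pairwise independent distribution. Our main result, Theorem~\ref{thm:main}, states that
\begin{equation}\label{eq:main}
\Big|\E\Big[\prod_{i=1}^k f_i(X_i)\Big]\Big|\le C^d\,\|\hat f_1\|_\infty^{c}\,\|f_1\|_2^{1-c}\prod_{i=2}^k\|f_i\|_p,
\end{equation}
where
\begin{itemize}
\item $f_1$ has degree at most $d$, and $f_2,\dots,f_k$ are arbitrary.
\item $p>(k-1)/2$.
\item $C$ and $c>0$ depend only on $\mu$ and $p$.
\end{itemize}
The range of $p$ is best possible, and for $k\ge4$ the exponential dependence on $d$ is necessary (Remark~\ref{rem:sharp}).

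The exponent $c$ that the proof gives is very small, so \eqref{eq:main} does not formally contain \eqref{eq:AM}. We obtain the optimal value $c=1$ in two situations.
\begin{itemize}
\item For $k\le4$, inequality \eqref{eq:AM} holds with $D$ replaced by $\deg f_1$ (Theorem~\ref{thm:four}). For $k\ge5$ this statement is false, because of the $L^2$ norms.
\item For every $k$ and $p=\infty$, one may take $c=1$ if $f_1$ is symmetric or has degree one. For general $f_1$ one may also take $c=1/d$ (Corollary~\ref{cor:linear}).
\end{itemize}
We do not know whether $c=1$ is admissible in general.

\subsection{Applications}

We answer Question 5.1 of \cite{AM}, in its $L^k$ version and with a polynomial bound, assuming decay of the Fourier tails for $f_1$ only. If the first coordinate is connected to the remaining ones, then no assumption on degrees or tails is needed at all. We also show that the expectation in \eqref{eq:goal} is a Lipschitz function of $\mu$, uniformly in $n$, under perturbations that keep the marginals and do not enlarge the support.

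\subsection{Proof Idea}

By duality, we need to bound the numbers $\E[\chi_\sigma(X_1)\prod_{i\ge2}f_i(X_i)]$, $|\sigma|=d$, in $\ell_r$ for some $r<2$. Bessel's inequality gives $r=2$. We call a function of one column \emph{hidden} if its tensor powers satisfy such a bound. We show that the hidden functions form a vector space. We also show that being hidden can be pulled back through an application of Cauchy--Schwarz which removes some rows and duplicates the others. This step passes from level $d$ to levels up to $2d$, as does the Fourier growth bound for polynomials in \cite{CHHL}.

Without linear structure it is not clear that duplicating rows ever ends. Here we use an idea from the recent parallel repetition theorem of Braverman and Minzer \cite{BM}. They show that a signed sequence of columns which cancels in the free group in every row can be turned into a terminating sequence of Cauchy--Schwarz steps. Such sequences were studied earlier as refutations of entangled games \cite{BHKN,BH}. Finally, a commutator argument from the theory of subdirect products \cite{BHMS} lets us show that, under pairwise independence, these sequences span all the functions that we need.

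\subsection{Paper Structure}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} proves the main theorem and Section~\ref{sec:linear} the bounds with $c=1$. Section~\ref{sec:app} contains the applications, and Section~\ref{sec:ext} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Fourier Decomposition}

Functions are complex valued unless stated otherwise, and symbols of probability zero are discarded. Norms of functions are taken with respect to the underlying probability measure, and norms of arrays with respect to counting measure. The conjugate exponent of $r$ is $r'$. We write
\[
\nip{f_1,\dots,f_k}=\E\Big[\prod_{i=1}^kf_i(X_i)\Big].
\]

Let $q=|\Omega_1|$, and fix an orthonormal basis $\chi_0=1,\chi_1,\dots,\chi_{q-1}$ of $L^2(\Omega_1,\mu_1)$, where $\mu_1$ is the first marginal of $\mu$. Constants may depend on this choice. For $\sigma\in\{0,\dots,q-1\}^n$ let $\chi_\sigma(x)=\prod_j\chi_{\sigma_j}(x^j)$, and let $|\sigma|$ be the number of nonzero entries of $\sigma$. Every $f:\Omega_1^n\to\C$ has an expansion $f=\sum_\sigma\hat f(\sigma)\chi_\sigma$. Its degree is the largest $|\sigma|$ that occurs, and $f^{>d}$ is the part of the sum with $|\sigma|>d$. Degree is defined in the same way on powers of any finite probability space.

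We use the following standard form of hypercontractivity (\cite{OD}, Chapter 10).

\begin{fact}\label{fact:hyper}
For every finite probability space and every $u<\infty$ there is a constant $C$ such that $\|P\|_u\le C^d\|P\|_2$ for every function $P$ of degree at most $d$ on any power of that space.
\end{fact}

Pairwise independence halves the exponents in H\"older's inequality.

\begin{fact}\label{fact:holder}
If $Z_1,\dots,Z_m$ are pairwise independent, $m\ge2$ and $s\ge1$, then $\|Z_1\cdots Z_m\|_s\le\prod_i\|Z_i\|_{sm/2}$.
\end{fact}

\begin{proof}
Write $\prod_i|Z_i|^s=\prod_{i<j}|Z_iZ_j|^{s/(m-1)}$. Apply H\"older's inequality with $\binom m2$ equal exponents, and factor each $\E|Z_iZ_j|^{sm/2}$.
\end{proof}

\subsection{Systems and Gluing}

Since the proof changes the number of rows, we need a slightly more general setting.

\begin{definition}
A \emph{system} $G$ consists of a finite set $E$, a probability distribution $\mu$ with support $E$, and a finite, possibly empty, family of maps $\pi_i:E\to\Omega_i$ called \emph{rows}. We write $e$ for a sample from $\mu$, and $X=(X^1,\dots,X^n)$ for $n$ independent samples. A \emph{test} is a function of the form
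\[
\Phi(X)=\prod_if_i\big(\pi_i(X^1),\dots,\pi_i(X^n)\big),\qquad\|f_i\|_\infty\le1.
\]
A function $g$ on $E$ is \emph{orthogonal to the rows} if $\E[g]=0$ and $\E[g\mid\pi_i]=0$ for all $i$.
\end{definition}

Fixing some coordinates of a test gives a test in the remaining coordinates. If there are no rows, the only test is $\Phi=1$. For $g:E\to\C$ and $S\subseteq[n]$ we put $g_S(X)=\prod_{j\in S}g(X^j)$.

The next operation is the gluing of \cite{BM}.

\begin{definition}
Let $J$ be a nonempty set of rows of $G$, and let $\pi_J=(\pi_i)_{i\in J}$. The \emph{glued system} $G^J$ is the distribution of a pair $(e,e')$, where $e$ and $e'$ have law $\mu$, have the same value of $\pi_J$, and are independent given that value. Its rows are $\pi_i(e)$ and $\pi_i(e')$ for $i\notin J$.
\end{definition}

Conditioning on the rows in $J$ and applying Cauchy--Schwarz gives the following.

\begin{fact}\label{fact:cs}
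For every test $\Phi$ of $G$ there is a test $\Phi'$ of $G^J$ such that, for all $P:E^n\to\C$,
\[
|\E[\Phi(X)P(X)]|^2\le\E\big[\Phi'(X,X')P(X)\overline{P(X')}\big].
\]
\end{fact}

\section{Main Theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $k\ge3$, let $\mu$ be a pairwise independent distribution on $\Omega_1\times\dots\times\Omega_k$, and let $(k-1)/2<p\le\infty$. There are constants $C<\infty$ and $0<c\le1$ such that the following holds for all $n$ and $d$.

If $f_i:\Omega_i^n\to\C$ for $1\le i\le k$ and $\deg f_1\le d$, then
\[
|\nip{f_1,\dots,f_k}|\le C^d\,\|\hat f_1\|_\infty^c\,\|f_1\|_2^{1-c}\prod_{i=2}^k\|f_i\|_p.
\]
\end{theorem}

The proof is organized around one definition.

\begin{definition}\label{def:hidden}
A mean zero function $g:E\to\C$ is \emph{hidden} in the system $G$ if there are $1\le r<2$ and $C<\infty$ such that for all $n$, all $d$ and all tests $\Phi$,
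\[
\Big(\sum_{|S|=d}\big|\E[\Phi g_S]\big|^r\Big)^{1/r}\le C^d.
\]
\end{definition}

We need two lemmas. The first handles several hidden functions at once.

\begin{lemma}\label{lem:joint}
Let $g_1,\dots,g_s$ be hidden in $G$. Put $g_0=1$, and $g_\sigma(X)=\prod_jg_{\sigma_j}(X^j)$ for $\sigma\in\{0,\dots,s\}^n$. There are $1<r<2$ and $C<\infty$ such that for all $n$, $d$ and all tests $\Phi$,
\[
\Big(\sum_{|\sigma|\le d}\big|\E[\Phi g_\sigma]\big|^r\Big)^{1/r}\le C^d.
\]
\end{lemma}

The second is the key step.

\begin{lemma}\label{lem:key}
Suppose that $G$ has at least two rows and that its rows are pairwise independent. Then every function orthogonal to the rows is hidden.
\end{lemma}

We first deduce the theorem from the lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Normalize so that $\|f_1\|_2=1$ and $\|f_i\|_p=1$ for $i\ge2$, and put $\delta=\|\hat f_1\|_\infty\le1$. Let $G$ be the system on the support of $\mu$ whose rows are the coordinates $2,\dots,k$. The functions $\chi_1,\dots,\chi_{q-1}$ of the first coordinate are orthogonal to these rows, so they are hidden by Lemma~\ref{lem:key}. Lemma~\ref{lem:joint} and H\"older's inequality give, for every test $\Phi$,
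\begin{equation}\label{eq:bounded}
|\E[f_1(X_1)\Phi]|\le C_0^d\|\hat f_1\|_{r'}\le C_0^d\delta^{c_0},\qquad c_0=1-2/r'>0.
\end{equation}
This proves the case $p=\infty$.

Let $p<\infty$ and $m=k-1$. If $d=0$ the claim follows from Fact~\ref{fact:holder}, so assume $d\ge1$. Choose $s>1$ with $p_0:=sm/2<p$, and let $\theta=p/p_0-1>0$. For $M\ge1$ and $i\ge2$ put $\tilde f_i=f_i\mathbf 1_{|f_i|\le M}$. Then $\|f_i-\tilde f_i\|_{p_0}\le M^{-\theta}$. Replacing the factors one at a time and using Fact~\ref{fact:holder},
\[
\Big\|\prod_{i\ge2}f_i(X_i)-\prod_{i\ge2}\tilde f_i(X_i)\Big\|_s\le mM^{-\theta}.
\]
By Fact~\ref{fact:hyper} we have $\|f_1\|_{s'}\le C_1^d$. Together with \eqref{eq:bounded} this gives
\[
|\nip{f_1,\dots,f_k}|\le C_0^d\delta^{c_0}M^m+mC_1^dM^{-\theta}.
\]
Take $M=\delta^{-c_0/(m+\theta)}$ to get the theorem with $c=c_0\theta/(m+\theta)$.
\end{proof}

\begin{remark}\label{rem:sharp}
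Let $q\ge k$ be prime, let $\omega=e^{2\pi\mathrm i/q}$, and let $\mu$ be uniform on the $k$-term progressions $(a+b,\dots,a+kb)$, $a,b\in\F_q$. Use the characters as basis.

Take $f_1(x)=n^{-1/2}\sum_j\omega^{x^j}$, and let $f_2,\dots,f_k$ be the indicator of $0$. Then $\nip{f_1,\dots,f_k}=\sqrt n\,q^{-2n}$, while $\prod_{i\ge2}\|f_i\|_p\le q^{-2n}$ for $p\le(k-1)/2$. So the theorem fails for these $p$. In particular it fails for $p=2$ when $k\ge5$.

For $k\ge4$, take instead $n=d$ and $f_i(x)=\omega^{a_i\sum_j(x^j)^2}$ with $(a_i)=(1,-3,3,-1,0,\dots,0)$. Then $\nip{f_1,\dots,f_k}=1$ and $\|\hat f_1\|_\infty=q^{-d/2}$. So a factor exponential in $d$ is necessary.
\end{remark}

\subsection{Combining Hidden Functions}

\begin{proof}[Proof of Lemma~\ref{lem:joint}]
Choose $r\in(1,2)$ and $C_0\ge1$ that work in Definition~\ref{def:hidden} for all of $g_1,\dots,g_s$. Fix a partition $[n]=I_1\cup\dots\cup I_s$ and integers $d_1,\dots,d_s\ge0$ with sum $d$. Consider the array
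\[
\lambda(S_1,\dots,S_s)=\E\Big[\Phi\prod_{t=1}^s(g_t)_{S_t}\Big],\qquad S_t\subseteq I_t,\quad|S_t|=d_t.
\]

Fix $t$, and let $\psi_{S_t}$ be the conditional expectation of $\Phi\cdot(g_t)_{S_t}$ given the coordinates outside $I_t$. Restrictions of tests are tests, so $\sum_{S_t}|\psi_{S_t}|^r\le C_0^{rd}$ pointwise. The functions $\prod_{u\ne t}(g_u)_{S_u}$ are pairwise orthogonal, have degree at most $d$, and have $L^2$ norm at most $C_1^d$. By Fact~\ref{fact:hyper}, a linear combination of them with coefficient array $a$ has $L^{r'}$ norm at most $C_2^d\|a\|_2$. By duality,
\[
\Big(\sum_{(S_u)_{u\ne t}}|\lambda(S_1,\dots,S_s)|^2\Big)^{1/2}\le C_2^d\|\psi_{S_t}\|_r.
\]
Taking $r$th powers and summing over $S_t$, we get
\begin{equation}\label{eq:mixed}
\Big(\sum_{S_t}\Big(\sum_{(S_u)_{u\ne t}}|\lambda|^2\Big)^{r/2}\Big)^{1/r}\le(C_0C_2)^d.
\end{equation}

We combine these $s$ estimates as in Blei's inequality \cite{Blei}. Since $r\le2$, Minkowski's inequality shows that \eqref{eq:mixed} also bounds the mixed norm of $\lambda$ taken in the fixed order $S_1,\dots,S_s$, with exponent $r$ in position $t$ and exponent $2$ elsewhere. H\"older's inequality for mixed norms, applied to $|\lambda|=\prod_t|\lambda|^{1/s}$, then gives
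\[
\|\lambda\|_{r_*}\le(C_0C_2)^d,\qquad\frac1{r_*}=\frac1s\Big(\frac1r+\frac{s-1}2\Big)>\frac12.
\]

Now choose the partition uniformly at random. A given $\sigma$ with $|\sigma|=d$ satisfies $\{j:\sigma_j=t\}\subseteq I_t$ for all $t\ge1$ with probability $s^{-d}$. There are at most $s^d$ choices of $(d_1,\dots,d_s)$. Hence
\[
\sum_{|\sigma|=d}|\E[\Phi g_\sigma]|^{r_*}\le s^{2d}(C_0C_2)^{dr_*}.
\]
Summing over the levels up to $d$ proves the lemma with exponent $r_*$.
\end{proof}

Expanding $(\sum_ta_tg_t)_S$ into $s^{|S|}$ terms, we see from Lemma~\ref{lem:joint} that linear combinations of hidden functions are hidden.

We now isolate the properties on which the rest of the proof depends, because they will be used again in Section~\ref{sec:linear}.

\begin{definition}\label{def:rules}
Suppose that every system $G$ is assigned a set $\cH(G)$ of real mean zero functions on $E$. The assignment is \emph{admissible} if the following hold for all $G$ and $J$.
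\begin{enumerate}
\item[(R1)] $\cH(G)$ is a real vector space.
\item[(R2)] If $G$ has no rows, then $\cH(G)$ contains every real mean zero function.
\item[(R3)] If $u,v:E\to\R$ and $\E[u\mid\pi_J]=\E[v\mid\pi_J]=0$, then $u(e)v(e')\in\cH(G^J)$.
\item[(R4)] If $g(e)$, $g(e')$ and $g(e)g(e')$ belong to $\cH(G^J)$, then $g\in\cH(G)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:admissible}
The real hidden functions form an admissible assignment.
\end{lemma}

\begin{proof}
We have just seen (R1), and (R2) holds because $\E[g_S]=0$ for $S\ne\emptyset$.

For (R3) we may assume $\|u\|_\infty,\|v\|_\infty\le1$. A test of $G^J$ has the form $\Phi_1(X)\Phi_2(X')$. Let $Y=(\pi_J(X^j))_{j\le n}$. Given $Y$, the variables $X$ and $X'$ are independent, and each of the families $(u_S)_S$ and $(v_S)_S$ is orthogonal with norms at most $1$. The Cauchy--Schwarz and Bessel inequalities give
\begin{equation}\label{eq:bessel}
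\sum_{S\subseteq[n]}\big|\E[\Phi_1\Phi_2\,u_S(X)v_S(X')]\big|\le\E_Y\sum_S\big|\E[\Phi_1u_S\mid Y]\big|\,\big|\E[\Phi_2v_S\mid Y]\big|\le1.
\end{equation}

For (R4), let $P=\sum_{|S|=d}a_Sg_S$. By Fact~\ref{fact:cs},
\[
|\E[\Phi P]|^2\le\sum_{|S|=|T|=d}a_S\overline{a_T}\,\E[\Phi'g_S(X)g_T(X')].
\]
The product $g_S(X)g_T(X')$ has the factor $g(e)$ in the coordinates of $S\setminus T$, the factor $g(e')$ in those of $T\setminus S$, and the factor $g(e)g(e')$ in those of $S\cap T$. So distinct pairs $(S,T)$ give distinct monomials of degree at most $2d$ in three hidden functions of $G^J$. By Lemma~\ref{lem:joint} and H\"older's inequality, the right side is at most $C^{2d}\|a\|_{r'}^2$. By duality, $g$ is hidden.
\end{proof}

Lemma~\ref{lem:key} follows by applying the next proposition to real and imaginary parts.

\begin{proposition}\label{prop:transfer}
Let $\cH$ be admissible, and let $G$ be a system with at least two rows which are pairwise independent. Then $\cH(G)$ contains every real function orthogonal to the rows.
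\end{proposition}

The proposition is immediate from (R1) and Lemmas~\ref{lem:null} and~\ref{lem:span} below.

\subsection{Null Words}

\begin{definition}
A \emph{word} in $G$ is a sequence $w=(e_1,\dots,e_N)\in E^N$ together with signs $s_1,\dots,s_N\in\{\pm1\}$ of sum zero. It is \emph{null} if, for every row $i$, the product $\pi_i(e_1)^{s_1}\cdots\pi_i(e_N)^{s_N}$ is the identity of the free group on $\Omega_i$. We put
\[
g_w=\sum_{t=1}^Ns_t\frac{\mathbf 1_{\{e_t\}}}{\mu(e_t)},\qquad\text{so that}\qquad\E[g_w\phi]=\sum_ts_t\phi(e_t)
\]
for every function $\phi$ on $E$.
\end{definition}

Null words underlie the ordered contradictions of Braverman and Minzer, and the next lemma adapts their method of eliminating rows (\cite{BM}, Section 3). We give a full proof, because we need to know that the word placed in the second copy cancels by itself.

\begin{lemma}\label{lem:null}
If $\cH$ is admissible and $w$ is a null word in a system $G$, then $g_w\in\cH(G)$.
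\end{lemma}

\begin{proof}
Fix $N$ and the signs. For a row $i$, let $h_i(t)$ be the length of the reduced form of $\pi_i(e_1)^{s_1}\cdots\pi_i(e_t)^{s_t}$. Call $h_i=(h_i(1),\dots,h_i(N))$ the \emph{profile} of the row. A time $t$ is a \emph{push} if the length goes up, and a \emph{pop} if it goes down. Each pop cancels the letter of an earlier push. This matches the pops with the pushes in a nested way, and the matching of the pops up to time $t$ depends only on the profile up to time $t$.

Order the finitely many possible profiles lexicographically. We use induction on the largest profile of a row, for all systems simultaneously. The base case is a system with no rows, where (R2) applies.

Let $h$ be the largest profile, and let $J$ be the set of rows that have it. If $t$ is a push of $h$, put $e'_t=e_t$. If $t$ is a pop of $h$ matched with the push $\tau$, put $e'_t=e_\tau$. Then $\pi_J(e'_t)=\pi_J(e_t)$ for all $t$, so
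\[
w'=\big((e_1,e_1'),\dots,(e_N,e_N')\big),
\]
with the same signs, is a word in $G^J$. Matched times have opposite signs and the matching is nested. Therefore
\begin{equation}\label{eq:trivial}
(e_1')^{s_1}\cdots(e_N')^{s_N}=1\quad\text{in the free group on }E,
\end{equation}
and $w'$ is null.

We claim that all profiles of $w'$ are smaller than $h$. Let $i\notin J$. The row $\pi_i(e)$ has profile $h_i<h$. Let $t$ be the first time at which $h_i$ and $h$ differ. Then $t$ is a push of $h$ and a pop of $h_i$. Before time $t$ the two profiles have the same pops and the same matching, so $\pi_i(e'_u)=\pi_i(e_u)$ for $u<t$. Also $e'_t=e_t$. Hence the profile of the row $\pi_i(e')$ agrees with $h_i$ up to and including time $t$, and so it is smaller than $h$.

By induction, $g_{w'}\in\cH(G^J)$. Write $g=g_w$. By the definition of $g_{w'}$ and by \eqref{eq:trivial},
\[
\E[g_{w'}\mid e]=g(e),\qquad\E[g_{w'}\mid e']=0.
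\]
Since $\pi_J$ is a function of $e$ and also of $e'$, it follows that $\E[g\mid\pi_J]=0$. Consequently $g_{w'}-g(e)$ has conditional expectation zero given $e$, and also given $e'$. On each fibre of $\pi_J$ the variables $e$ and $e'$ are independent. So $g_{w'}-g(e)$ is a finite sum of products $u(e)v(e')$ as in (R3), and (R1) gives $g(e)\in\cH(G^J)$.

The same argument applied to the word $((e'_t,e_t))_t$ gives $g(e')\in\cH(G^J)$. Finally, $g(e)g(e')\in\cH(G^J)$ by (R3). Now (R4) shows that $g\in\cH(G)$.
\end{proof}

\subsection{Null Words under Pairwise Independence}

It remains to show that there are enough null words. For a group $\Gamma$ we write $\gamma_1\Gamma=\Gamma$ and $\gamma_{\ell+1}\Gamma=[\gamma_\ell\Gamma,\Gamma]$. Recall that $\gamma_\ell\Gamma$ is generated by the iterated commutators $[y_1,\dots,y_\ell]$ with $y_t\in\Gamma$. Modulo $\gamma_{\ell+1}\Gamma$, such a commutator is a homomorphism in each argument and depends only on the classes of the $y_t$ modulo $\gamma_2\Gamma$.

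\begin{lemma}\label{lem:span}
Suppose that $G$ has $m\ge2$ rows which are pairwise independent. Then every real function orthogonal to the rows is a linear combination of functions $g_w$ with $w$ null.
\end{lemma}

\begin{proof}
Let $\phi:E\to\R$ be orthogonal to $g_w$ for all null $w$. By duality it suffices to show that $\phi=\sum_i\phi_i\circ\pi_i$ for some functions $\phi_i$. Fix $o\in E$, and subtract a constant so that $\phi(o)=0$.

Let $F_i$ be the subgroup of the free group on $\Omega_i$ that is freely generated by the elements $x\,\pi_i(o)^{-1}$ with $x\ne\pi_i(o)$. Let $\Gamma=F_1\times\dots\times F_m$, and let $H\le\Gamma$ be generated by
\[
a_e=\big(\pi_i(e)\pi_i(o)^{-1}\big)_{i\le m},\qquad e\in E.
\]
A relation among the $a_e$ expands to a null word in the corresponding elements $e$ and $o$. Hence $a_e\mapsto\phi(e)$ extends to a homomorphism $\psi:H\to\R$. Our goal is to extend $\psi$ to $\Gamma$.

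\emph{Step 1: $\gamma_m\Gamma\subseteq[H,H]$.} This is a standard argument for subdirect products \cite{BHMS}. Let $i\ne j$. By independence, for every $x\in\Omega_i$ there is $e\in E$ with $\pi_i(e)=x$ and $\pi_j(e)=\pi_j(o)$. So every element of $F_i$ is the $i$th coordinate of an element of $H$ whose $j$th coordinate is trivial.

Fix $i$ and $y_1,\dots,y_m\in F_i$. Let $j_1,\dots,j_m$ list all the rows other than $i$, one of them twice. Choose $h_t\in H$ with $i$th coordinate $y_t$ and trivial $j_t$th coordinate. Then $[h_1,\dots,h_m]\in[H,H]$ has $i$th coordinate $[y_1,\dots,y_m]$, and its other coordinates are trivial. These elements generate $\gamma_m\Gamma$.

\emph{Step 2: $H\gamma_2\Gamma$ has finite index in $\Gamma$.} Otherwise some nonzero homomorphism $\Gamma\to\R$ vanishes on $H$. It gives functions $\xi_i:\Omega_i\to\R$, not all zero, with $\xi_i(\pi_i(o))=0$ and $\sum_i\xi_i\circ\pi_i=0$. By pairwise independence the variance of this sum is the sum of the variances. So each $\xi_i$ is constant, hence zero, a contradiction. Let $\kappa$ denote the index.

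\emph{Step 3: $\psi$ vanishes on $H\cap\gamma_\ell\Gamma$ for $\ell=m,m-1,\dots,2$.} The case $\ell=m$ follows from Step 1. Let $2\le\ell<m$. For any $y_1,\dots,y_\ell\in\Gamma$, choose $h_t\in H$ congruent to $y_t^\kappa$ modulo $\gamma_2\Gamma$. Then
\[
[y_1,\dots,y_\ell]^{\kappa^\ell}\equiv[h_1,\dots,h_\ell]\pmod{\gamma_{\ell+1}\Gamma}.
\]
The group $\gamma_\ell\Gamma/\gamma_{\ell+1}\Gamma$ is Abelian. So every $y\in\gamma_\ell\Gamma$ satisfies $y^{\kappa^\ell}=hz$ with $h\in[H,H]$ and $z\in\gamma_{\ell+1}\Gamma$. If $y\in H$, then $z\in H$, and $\kappa^\ell\psi(y)=\psi(h)+\psi(z)=0$ by induction.

Thus $\psi$ descends to a subgroup of the Abelian group $\Gamma/\gamma_2\Gamma$. As $\R$ is divisible, $\psi$ extends to a homomorphism on $\Gamma$. This extension is a sum of homomorphisms on the factors $F_i$, and evaluating it at $a_e$ gives $\phi(e)=\sum_i\phi_i(\pi_i(e))$.
\end{proof}

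This completes the proof of Theorem~\ref{thm:main}.

\section{Linear Bounds}\label{sec:linear}

\subsection{At Most Four Functions}

\begin{theorem}\label{thm:four}
Let $k\in\{3,4\}$ and let $\mu$ be pairwise independent. There is a constant $C$ such that, whenever $\deg f_1\le d$,
\[
|\nip{f_1,\dots,f_k}|\le C^d\|\hat f_1\|_\infty\prod_{i=2}^k\|f_i\|_2.
\]
\end{theorem}

As in \cite{AM}, the proof is by induction on $n$. The induction on degrees is replaced by the following stability statement.

\begin{lemma}\label{lem:rigid}
Let $G$ be a system with three pairwise independent rows $x,y,z$. There is a constant $K$ with the following property. Let $T,T'$ be trilinear forms of norm at most $1$ on a product of three finite dimensional complex Hilbert spaces. Let $f_x,g_y,h_z$ be vectors in these spaces with $\E\|f_x\|^2=\E\|g_y\|^2=\E\|h_z\|^2=1$. If $\chi$ is orthogonal to the rows, then
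\[
\big|\E[\chi\,T'(f_x,g_y,h_z)]\big|\le K\|\chi\|_\infty\big(1-|\E\,T(f_x,g_y,h_z)|\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Adding a constant coordinate if necessary, assume $k=4$. Choose $\rho\in(0,1]$ with $\rho K\sum_{a\ge1}\|\chi_a\|_\infty\le1$. It suffices to prove that
\begin{equation}\label{eq:ellone}
\sum_\sigma\rho^{|\sigma|}\,|\nip{\chi_\sigma,f,g,h}|\le\|f\|_2\|g\|_2\|h\|_2.
\end{equation}
This is trivial for $n=0$. For $n\ge1$, normalize the three norms to $1$, and let $f_x,g_y,h_z$ be the functions obtained by fixing the last coordinate.

Write each absolute value in \eqref{eq:ellone} as multiplication by a suitable phase. The terms with $\sigma_n=0$ then add up to $\E\,T_0(f_x,g_y,h_z)$, and the terms with $\sigma_n=a\ge1$ add up to $\rho\E[\chi_aT_a(f_x,g_y,h_z)]$. Here each $T_a$ is a trilinear form on functions of $n-1$ variables, of norm at most $1$ by induction. If the first sum equals $1-\eps$, then by Lemma~\ref{lem:rigid} the others total at most $\eps$.
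\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
Multiply $T$ by a phase so that $\E\,T(f_x,g_y,h_z)=1-\eps$ is nonnegative. Implied constants depend only on $G$. All the vectors have norm $O(1)$, so we may assume that $\eps$ is small. Define $B$ by $T(f,g,h)=\langle h,B(f,g)\rangle$, and let $Q(f,g)=\|f\|^2\|g\|^2-\|B(f,g)\|^2\ge0$. Put $B_{xy}=B(f_x,g_y)$. Since $x$ and $y$ are independent,
\begin{equation}\label{eq:loss}
\E\|h_z-B_{xy}\|^2+\E\,Q(f_x,g_y)=2\eps.
\end{equation}
In particular $\eps\ge0$, and $Q(f_x,g_y)=O(\eps)$ for all $x,y$.

\emph{Step 1: each family of vectors is close to a line.} The function $\sqrt Q$ is a seminorm in each variable. So $Q(f_x+\alpha f_{x'},g_y+\beta g_{y'})=O(\eps)$ whenever $|\alpha|=|\beta|=1$. Extracting the coefficient of $\alpha\beta$ gives
\begin{equation}\label{eq:polar}
|\langle B_{xy},B_{x'y'}\rangle|=|\langle f_x,f_{x'}\rangle|\,|\langle g_y,g_{y'}\rangle|+O(\eps).
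\end{equation}
Recall that $\|v\wedge v'\|^2=\|v\|^2\|v'\|^2-|\langle v,v'\rangle|^2$. Let $(x',y',z')$ be an independent copy of $(x,y,z)$, and put
\[
a=\E\|f_x\wedge f_{x'}\|^2,\qquad b=\E\|g_y\wedge g_{y'}\|^2,\qquad c=\E\|h_z\wedge h_{z'}\|^2.
\]
By symmetry assume $a\ge b\ge c$. By \eqref{eq:polar} and then \eqref{eq:loss},
\[
1-(1-a)(1-b)=\E\|B_{xy}\wedge B_{x'y'}\|^2+O(\eps)\le c+O(\sqrt{c\eps}+\eps).
\]
If $x$ takes $L$ values, then $1-a\ge\sum_x\Pr[x]^2\|f_x\|^4\ge1/L$. So the left side is at least $a+c/L$. As $a\ge c$, we get first $c=O(\eps)$ and then $a,b=O(\eps)$.

Write $\approx$ for equality up to $O(\sqrt\eps)$. Normalizing the longest vector of each family, we obtain unit vectors $f,g,h$ and scalars such that $f_x\approx\alpha_xf$, $g_y\approx\beta_yg$ and $h_z\approx\gamma_zh$.

\emph{Step 2: the scalars are close to an exact solution.} By \eqref{eq:loss}, on $E$ we have $\gamma_z\approx\overline{\alpha_x\beta_yT(f,g,h)}$. Taking $L^2$ norms gives $|T(f,g,h)|\approx1$, and we multiply $h$ by a phase so that $T(f,g,h)\approx1$. Then $\gamma_z\approx\overline{\alpha_x\beta_y}$, and symmetrically $\alpha_x\approx\overline{\beta_y\gamma_z}$. Thus $\alpha_x\approx\alpha_x|\beta_y|^2$ for all pairs $x,y$. Choosing $x$ with $|\alpha_x|\ge1/2$ shows that $|\beta_y|\approx1$. The same holds for $\alpha$ and $\gamma$, so we may take all the scalars to be unimodular, with $\alpha_x\beta_y\gamma_z\approx1$ on $E$.

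The map $(\alpha,\beta,\gamma)\mapsto(\alpha_x\beta_y\gamma_z)_{e\in E}$ is a fixed homomorphism between tori. So the distance from a point to its kernel is at most a constant times the distance from the image of that point to the identity. After moving the scalars by $O(\sqrt\eps)$, we may therefore assume that $\alpha_x\beta_y\gamma_z=1$ on $E$.

\emph{Step 3: expansion.} Write $f_x=\alpha_x(f+\tilde f_x)$ with $\tilde f_x\approx0$, and likewise for $g_y$ and $h_z$. On $E$,
\[
T'(f_x,g_y,h_z)=T'(f+\tilde f_x,\,g+\tilde g_y,\,h+\tilde h_z).
\]
Up to $O(\eps)$ this is a sum of functions of single rows, and those are orthogonal to $\chi$.
\end{proof}

\subsection{Complex Perturbations}

For general $k$, Proposition~\ref{prop:transfer} gives an inequality with no loss at all for product functions.

\begin{theorem}\label{thm:analytic}
Let $G$ be a system with at least two rows which are pairwise independent. There is $\rho>0$ such that
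\begin{equation}\label{eq:stable}
\Big|\E\Big[\Phi\prod_{j=1}^n\big(1+h_j(X^j)\big)\Big]\Big|\le1
\end{equation}
for all $n$, all tests $\Phi$, and all $h_j:E\to\C$ orthogonal to the rows with $\|h_j\|_\infty\le\rho$.
\end{theorem}

\begin{proof}
In an arbitrary system, call a real vector space $W$ of mean zero functions \emph{stable} if, for some $\rho>0$, \eqref{eq:stable} holds whenever $h_j\in W+\mathrm iW$ and $\|h_j\|_\infty\le\rho$.

We first show that the sum of two stable spaces $W_1,W_2$ is stable. If $h_j$ is small and lies in the complexification of $W_1+W_2$, then $1+h_j$ is the average of $1+h_j^1$ and $1+h_j^2$, where $h_j^t\in W_t+\mathrm iW_t$ is small. By multilinearity we may thus assume that $h_j\in W_1+\mathrm iW_1$ for $j$ in some set $I$, and $h_j\in W_2+\mathrm iW_2$ for $j\notin I$.

We use complex interpolation. The function $\theta(\zeta)=\mathrm i\sinh(\zeta)/\sinh(1/2)$ is bounded by $3$ on the strip $0\le\operatorname{Re}\zeta\le1$. It is real on the imaginary axis, and $\theta(1/2)=\mathrm i$. Put
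\[
h_j^\zeta=\begin{cases}\operatorname{Re}h_j+\theta(\zeta)\operatorname{Im}h_j,&j\in I,\\ \operatorname{Re}h_j+\theta(1-\zeta)\operatorname{Im}h_j,&j\notin I,\end{cases}
\]
and let $F(\zeta)=\E[\Phi\prod_j(1+h_j^\zeta(X^j))]$. On the strip, $\|h_j^\zeta\|_\infty\le4\|h_j\|_\infty$.

If $\operatorname{Re}\zeta=0$ and $j\in I$, then $1+h_j^\zeta$ is a probability density. Conditioning on the coordinates in $I$ and using the stability of $W_2$, we get $|F(\zeta)|\le1$. The line $\operatorname{Re}\zeta=1$ is symmetric. The three lines theorem gives $|F(1/2)|\le1$, as required.

So every system has a largest stable space $\cH(G)$. By Proposition~\ref{prop:transfer} it suffices to check that this assignment is admissible. Rules (R1) and (R2) are clear, and (R3) follows from \eqref{eq:bessel}. For (R4), apply Fact~\ref{fact:cs} to $P=\prod_j(1+z_jg(X^j))$ with small $z_j\in\C$, and note that
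\[
(1+zg(e))\overline{(1+zg(e'))}=1+zg(e)+\bar zg(e')+|z|^2g(e)g(e').\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:linear}
Let $k\ge3$ and let $\mu$ be pairwise independent. There is a constant $C$ such that, if $\deg f_1\le d$ with $d\ge1$ and $\|f_i\|_\infty\le1$ for $i\ge2$, then
\[
|\nip{f_1,\dots,f_k}|\le C^d\|\hat f_1\|_\infty^{1/d}\|f_1\|_2^{1-1/d}.
\]
If $f_1$ is also invariant under permutations of the $n$ coordinates, then $|\nip{f_1,\dots,f_k}|\le C^d\|\hat f_1\|_\infty$.
\end{corollary}

\begin{proof}
Let $\lambda_\sigma=\nip{\chi_\sigma,f_2,\dots,f_k}$. Apply Theorem~\ref{thm:analytic} to the rows $2,\dots,k$, with $h_j=\sum_{a\ge1}z_{j,a}\chi_a$. It shows that the polynomial
\[
F(z)=\sum_\sigma\lambda_\sigma\prod_{j:\sigma_j\ne0}z_{j,\sigma_j}
\]
is bounded by $1$ on a polydisc of some radius $\rho_1\in(0,1]$ independent of $n$. Its homogeneous part of degree $\ell$ is then bounded by $\rho_1^{-\ell}$ on the unit polydisc.

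The Bohnenblust--Hille inequality of \cite{DFOOS} states that the coefficients of an $\ell$-homogeneous polynomial have $\ell_{2\ell/(\ell+1)}$ norm at most $A^\ell$ times its supremum on the unit polydisc, where $A$ is absolute. So for $1\le\ell\le d$, level $\ell$ contributes at most
\[
(A/\rho_1)^\ell\,\|\hat f_1\|_{2\ell/(\ell-1)}\le(A/\rho_1)^\ell\,\|\hat f_1\|_\infty^{1/d}\|f_1\|_2^{1-1/d}.
\]
Level $0$ contributes at most $\|\hat f_1\|_\infty$. This gives the first claim.

If $f_1$ is symmetric, then $\hat f_1$ is constant on each of the at most $q^d$ orbits of multi-indices with $|\sigma|\le d$. The sum of $\lambda_\sigma$ over an orbit is a Taylor coefficient of $F$ restricted to $z_{j,a}=z_a$. By Cauchy's estimate it is at most $\rho_1^{-d}$ in absolute value.
\end{proof}

\section{Applications}\label{sec:app}

Throughout this section $k\ge3$ and $\mu$ is pairwise independent. We begin with functions whose Fourier tails decay.

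\begin{corollary}\label{cor:tails}
There is $c_1=c_1(\mu)>0$ such that the following holds for all $0<\gamma,\delta\le1$. Suppose that $\|f_1^{>d}\|_2^2\le(1-\gamma)^{d+1}$ for all $d\ge0$, that $\|f_1\|_2\le1$, and that $\|\hat f_1\|_\infty\le\delta$. Then for arbitrary $f_2,\dots,f_k$,
\[
|\nip{f_1,\dots,f_k}|\le2\delta^{c_1\gamma}\prod_{i=2}^k\|f_i\|_{k-1}.
\]
\end{corollary}

\begin{proof}
Normalize $\|f_i\|_{k-1}=1$ for $i\ge2$. Fact~\ref{fact:holder} gives $\|\prod_{i\ge2}f_i(X_i)\|_2\le1$. Apply Theorem~\ref{thm:main} with $p=k-1$ to $f_1-f_1^{>d}$, and Cauchy--Schwarz to $f_1^{>d}$. This yields
\[
|\nip{f_1,\dots,f_k}|\le C^d\delta^c+e^{-\gamma(d+1)/2},
\]
where we may assume $C\ge2$. Take $d=\lfloor c\log(1/\delta)/(2\log C)\rfloor$.
\end{proof}

This answers Question 5.1 of \cite{AM} together with its $L^k$ version. When all $k$ functions are bounded and have decaying tails, one can also argue from \eqref{eq:AM}, by truncating them at successively larger degrees. That argument says nothing when $f_2,\dots,f_k$ are arbitrary.

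Next we drop the degree assumption entirely, under a condition on the first coordinate. The condition holds in particular when $\mu$ is connected in the sense of \cite{Mos10}.

\begin{corollary}
Suppose that the bipartite graph joining $x_1$ to $(x_2,\dots,x_k)$, for $x$ in the support of $\mu$, is connected. Then there is $c_2=c_2(\mu)>0$ such that for all functions $f_1,\dots,f_k$,
\[
|\nip{f_1,\dots,f_k}|\le2\|\hat f_1\|_\infty^{c_2}\|f_1\|_2^{1-c_2}\prod_{i=2}^k\|f_i\|_{k-1}.
\]
\end{corollary}

\begin{proof}
By connectivity, conditional expectation given $(x_2,\dots,x_k)$ has norm $\eta<1$ on mean zero functions of $x_1$. Expanding in tensor products of singular vectors, as in \cite{Mos10}, gives
\[
\big\|\E[f_1^{>d}(X_1)\mid X_2,\dots,X_k]\big\|_2\le\eta^{d+1}\|f_1\|_2.
\]
Use this for the high degree part in the previous proof.
\end{proof}

Finally we vary the distribution. Comparing the two product measures directly would cost a factor $\sqrt n$ in the next bound.

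\begin{corollary}
There is $C=C(\mu)$ with the following property. Let $\nu$ be a distribution with the same one-dimensional marginals as $\mu$, supported inside the support of $\mu$. Then for all $n$ and all $f_1,\dots,f_k$ bounded by $1$,
\[
\big|\langle f_1,\dots,f_k\rangle_\nu-\nip{f_1,\dots,f_k}\big|\le C\sum_x|\nu(x)-\mu(x)|.
\]
\end{corollary}

\begin{proof}
Assume $\nu\ne\mu$. The function $h=\nu/\mu-1$ is orthogonal to all $k$ rows. Let $\Phi=\prod_if_i(X_i)$. By Theorem~\ref{thm:analytic}, $F(z)=\E[\Phi\prod_j(1+zh(X^j))]$ is bounded by $1$ for $|z|\le R:=\rho/\|h\|_\infty$. The quantity to be estimated is $|F(1)-F(0)|$. It is at most $2/R$, by the Schwarz lemma if $R\ge1$ and trivially otherwise.
\end{proof}

\section{Possible Extensions}\label{sec:ext}

\subsection{The Exponent}

The natural strengthening of Theorem~\ref{thm:main} is the following, which we have not been able to prove or disprove for $k\ge5$.

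\begin{question}\label{q:linear}
Does Theorem~\ref{thm:main} hold with $c=1$, at least for $p=\infty$?
\end{question}

For bounded functions, our proof loses in the exponent only in Lemma~\ref{lem:joint}. Some loss there is unavoidable, as the following example shows.

Let $\alpha,\beta,\gamma,\gamma'$ be independent uniform signs, and take the columns
\[
x_1=(\alpha\beta,\gamma\gamma'),\qquad x_2=\alpha,\qquad x_3=(\beta,\gamma),\qquad x_4=(\beta,\gamma').
\]
The first row is independent of each of the others. In the system with rows $2,3,4$, both $\alpha\beta$ and $\gamma\gamma'$ are hidden with $r=1$. To see this, condition on the other two signs and argue as in \eqref{eq:bessel}.

Now let $t$ be odd and $n=t+2^t$, and index the last $2^t$ columns by $y\in\{\pm1\}^t$. Let $f_2$ be the majority of $\alpha^1,\dots,\alpha^t$. Let $f_3=\gamma^{y_*}$ and $f_4=(\gamma')^{y_*}$, where $y_*=(\beta^1,\dots,\beta^t)$. The function
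\[
f_1=\sum_{j\le t}\sum_yy_j\,\alpha^j\beta^j\,\gamma^y(\gamma')^y
\]
has degree $2$ and nonzero coefficients $\pm1$. Each of its $t2^t$ terms contributes $\Theta(t^{-1/2}2^{-t})$, so $\E[f_1f_2f_3f_4]=\Theta(\sqrt t)$ is unbounded.

Here rows $3$ and $4$ are dependent, so this does not answer Question~\ref{q:linear}. It shows that a positive answer must use the pairwise independence of rows $2,\dots,k$ for more than producing null words.

\subsection{A Test Case: Polynomial Phases}

Let $\mu$ be the uniform distribution on the cubes $(x+\sum_{i\in A}y_i)_{A\subseteq[s+1]}$ over $\F_2$, so that $k=2^{s+1}$. Let $f_2=\dots=f_k=f$, where $f=(-1)^P$ and $P:\F_2^n\to\F_2$ has degree at most $s$ as a polynomial over $\F_2$. Then $\prod_{i\ge2}f_i(X_i)=f(X_1)$. So in this case Question~\ref{q:linear} asks whether $\sum_{|S|=d}|\hat f(S)|\le C^d$ with $C=C(s)$.

This is known for $s=2$ \cite{BSVZ}. For general $s$, the best bound recorded in \cite{CHLLTV} is $(d\,2^{3s})^d$, due to \cite{CHHL}. Adding an entropy argument to the squaring step of \cite{CHHL} removes the factor $d^d$, and so confirms this case of the question.

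\begin{proposition}
If $P:\F_2^n\to\F_2$ has degree at most $s$ and $f=(-1)^P$, then $\sum_{|S|=d}|\hat f(S)|\le4^{sd}$ for all $d$.
\end{proposition}

\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. Let $L>0$ be the sum in question. Draw $S$ and $T$ independently from the distribution $|\hat f(\cdot)|/L$ on sets of size $d$, and let $p_j=\Pr[j\in S]$. The binary entropy function satisfies $H(u)\le2\sqrt u$. So the entropy of $S\cap T$ is at most $\sum_jH(p_j^2)\le2\sum_jp_j=2d$ bits. Hence some set $W$ satisfies $\Pr[S\cap T=W]\ge4^{-d}$.

The derivative $f_y(x)=f(x)f(x+y)$ is a phase of degree at most $s-1$, and
\[
\hat f(S)\hat f(T)=\E_y\big[\chi_T(y)\,\widehat{f_y}(S\triangle T)\big].
\]
Let $\ell=d-|W|$. Among the pairs with $S\cap T=W$, each set $U$ of size $2\ell$ occurs as $S\triangle T$ at most $4^\ell$ times. Therefore
\[
4^{-d}L^2\le4^\ell\,\E_y\sum_{|U|=2\ell}|\widehat{f_y}(U)|\le4^d\cdot4^{2d(s-1)},
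\]
that is, $L\le4^{sd}$.
\end{proof}

\end{document}
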